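\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hx}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{The octagonal pattern of growing sandpiles,\\ derived from the toppling rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sandpile grown from one site on the F-lattice, over a checkerboard background, forms an octagon with infinitely many patches that grow in proportion. The known characterization of this pattern takes its qualitative features from simulations. We derive the pattern from the toppling rules alone. We determine its adjacency graph, give every corner of every patch in closed form, and prove that for $N$ added grains the toppling function approaches its scaling form with an error of order $N^{2/3}$ away from the source. The cluster of toppled sites turns out to be a hexagon, strictly larger than the octagon, and we locate its boundary to within $N^{1/4+\eta}$ for every $\eta>0$. We also show why the Manhattan lattice gives the same pattern.
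\end{abstract}

\section{Introduction}

Dhar and Sadhu \cite{DS} proposed growing sandpiles as a model of proportionate growth. Much of the appeal of this proposal is that some of the patterns can be calculated exactly. The calculations, however, start from observation. One reads the patches and their adjacency graph from a picture, assumes that the same structure continues into the unresolved centre, and then solves a Laplace equation on the graph. For their principal example, the octagon on the F-lattice, they leave open the problem of obtaining the graph from the toppling rules.

In this paper we solve that problem. We write down a pattern explicitly and prove, with error bounds, that the sandpile produces it. Neither the existence of a scaling limit nor any observed feature is assumed.

Section~\ref{s:model} defines the model and reviews earlier work. Section~\ref{s:results} describes the pattern and states the results. In section~\ref{s:geom} we establish its geometry. Section~\ref{s:local} compares the sandpile locally with simple one-dimensional patterns, and section~\ref{s:global} turns this into a bound on the toppling function. Section~\ref{s:shape} deals with the densities and the toppled cluster, and section~\ref{s:man} with the Manhattan lattice. Section~\ref{s:end} lists what remains open.

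\section{Definition of the model}\label{s:model}

We write the sites of the square lattice as complex numbers $R=X+iY$, and call the two checkerboard sublattices $H$ and $V$. The origin may belong to either. On the F-lattice, a site of $H$ has arrows coming in from its horizontal neighbours and going out to its vertical neighbours. For a site of $V$ the directions are interchanged. A site with two or more grains topples by sending one grain along each outgoing arrow.

The background is $\sigma=\one_V$; the other checkerboard is obtained by exchanging the axes. We add $N$ grains at the origin and relax. If $T_N(R)$ is the number of topplings at $R$, the final heights are
\begin{equation}
z_N=\sigma+N\delta_0+LT_N\in\{0,1\},
\end{equation}
where
\[
Lf(R)=\begin{cases}f(R+1)+f(R-1)-2f(R),&R\in H,\\ f(R+i)+f(R-i)-2f(R),&R\in V.\end{cases}
\]
By the abelian property \cite{Dhar}, the order of topplings is immaterial. We put $\chi=\one_H-\one_V$, and note that $L\chi=-4\chi$ and $L|R|^2=2$.

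Ostojic \cite{Ostojic} noticed that toppling functions are quadratic within patches. The closest work to ours is that of Dhar, Sadhu and Chandra \cite{DSC}. They took as input that there are two kinds of polygonal patch, with four possible boundary slopes, whose adjacency graph is a square grid on a two-sheeted surface. From this they deduced the regular octagon and its eightfold symmetry. They found the coordinates by solving a Laplace equation numerically. Our labelling of the patches and our matching condition (\ref{e:match}) are theirs.

On the undirected square lattice, Pegden and Smart \cite{PS} proved that a limiting pattern exists. Levine, Pegden and Smart \cite{LPS1,LPS2} identified its partial differential equation and constructed piecewise quadratic solutions. A rate of convergence was obtained in \cite{PS2} for a boundary value problem on a square. The single-source limit on that lattice is still unknown. The toppled cluster is a square for background height two \cite{FR}, and for lower backgrounds Kalinin \cite{Kalinin} recently showed that its limiting boundary contains straight segments. Exact single-source results are available on the Sierpinski gasket \cite{CK} and the comb \cite{KSU}.

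On the F-lattice, Caracciolo, Paoletti and Sportiello \cite{CPS} determined the identity configuration of a square. Bou-Rabee \cite{BR} found the limiting differential equation, and asked whether it could be used to construct the single-source limit. We construct that limit, by a route that does not need his classification. To our knowledge, no single-source pattern with infinitely many patches has previously been derived from the toppling rules on a two-dimensional Euclidean lattice.

\section{The asymptotic pattern}\label{s:results}

Let $\Sigma$ be the square grid on the two-sheeted cover of the plane branched at $0$, so that the polar angle $\theta$ is defined modulo $4\pi$. It has eight half-axes. A vertex $M=m+in$ is called \emph{light} if $m+n$ is even, and \emph{dense} otherwise. To the face with centre $\mu=a+ib$ and polar angle $\theta$, where $a$ and $b$ are half-integers, we assign the point
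\begin{equation}\label{e:Z}
Z(\mu)=\frac2\pi\int_0^{\infty e^{i\theta}}E_\mu(\lambda)\,\frac{d\lambda}{\sqrt\lambda},\qquad
E_\mu(\lambda)=\frac{(1-\lambda)^{a-1/2}(1+i\lambda)^{b-1/2}}{(1+\lambda)^{a+1/2}(1-i\lambda)^{b+1/2}},
\end{equation}
with $\arg\sqrt\lambda=\theta/2$. Integrals of such discrete exponentials are a standard tool \cite{Kenyon}. Up to conventions, $Z$ is the discrete spinor that Chelkak, Hongler and Izyurov use for the Ising model \cite{CHI1,CHI2}. We shall prove the properties that we need.

We use the reduced coordinate $\zeta=x+iy=R/\sqrt N$, and define an octagon and a hexagon by
\[
\Oc=\{|x|\le1,\ |y|\le1,\ |x|+|y|\le\sqrt2\},\qquad
\Hx=\{|x|\le1,\ |x|+|y|\le\sqrt2\}.
\]
For $M\ne0$, the \emph{patch} $P_M$ is the closed polygon whose corners are the points $Z(\mu)$ for the four faces around $M$. The patch $P_0$ is the closure of the exterior of $\Oc$.

Each edge of $\Sigma$ joins a light vertex $M$ to a dense vertex $M+\epsilon$, with $\epsilon\in\{\pm1,\pm i\}$. Let $\nu^2=\epsilon$, and let $\mu$ be either face bordering the edge. We define polynomials $Q_M$ by $Q_0=0$ and
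\begin{equation}\label{e:match}
Q_{M+\epsilon}(\zeta)-Q_M(\zeta)=\tfrac12\bigl[\re\bar\nu(\zeta-Z(\mu))\bigr]^2 ,
\end{equation}
and set $\phi=Q_M$ on $P_M$. Our first result says that these definitions make sense.

\begin{theorem}\label{t:geom}
\begin{enumerate}
\item[(a)] For $M\ne0$, the patch $P_M$ is a right isosceles triangle if $M$ lies on a half-axis. Otherwise it is a dart with angles $45^\circ,45^\circ,45^\circ,225^\circ$. All corners have coordinates in $\mathbb Q(\sqrt2)$.
\item[(b)] These patches tile $\Oc\setminus\{0\}$. Two patches share a side exactly when their labels are neighbours in $\Sigma$, except that the labels at distances $2k-1$ and $2k$ along a half-axis $(k\ge1)$ give triangles meeting at their apex.
\item[(c)] The function $\phi$ is well defined and continuously differentiable for $\zeta\neq0$, and has all the symmetries of $\Oc$. On the real axis,
\begin{equation}\label{e:axis}
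\phi(x)=\frac12\sum_{k\ge0}\Bigl(\binom{2k}{k}4^{-k}-|x|\Bigr)_+^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The main result is that this is the pattern which the sandpile forms.

\begin{theorem}\label{t:main}
The following hold for all sufficiently large $N$.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, at every site $R\ne0$,
\begin{equation}\label{e:main}
\bigl|T_N(R)-N\phi(R/\sqrt N)\bigr|\le C\Bigl[N^{2/3}\log\Bigl(2+\frac{\sqrt N}{|R|}\Bigr)+\frac N{|R|^2}\Bigr].
\end{equation}
\item[(b)] Let $\mathcal A$ be a fixed polygon contained in $P_M$. The number of grains in $\sqrt N\mathcal A$ is $N|\mathcal A|+O(N^{5/6})$ if $M$ is dense, and $\frac12N|\mathcal A|+O(N^{5/6})$ if $M$ is light. In particular, each dense patch has only $O(N^{5/6})$ empty sites.
\item[(c)] For each $\eta>0$ there is $C_\eta$ such that all sites in $(\sqrt N-C_\eta N^{1/4+\eta})\Hx$ topple, and no site outside $(\sqrt N+C_\eta N^{1/4+\eta})\Hx$ does.
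\end{enumerate}
\end{theorem}

The set $\Hx\setminus\Oc$ consists of two triangles in which $\phi$ vanishes, although the sites topple. This agrees with the thin lines seen outside the octagon in \cite{DSC}.

\section{Exact characterization of the patches}\label{s:geom}

We prove Theorem~\ref{t:geom} in six steps. The function $E_\mu$ is rational and is $O(\lambda^{-2})$ at infinity. Its poles are at $-\operatorname{sgn}a$ and $-i\operatorname{sgn}b$, so the ray in (\ref{e:Z}) may be turned by up to $\pi/2$ either way. The identities $E_{i\mu}(i\lambda)=E_\mu(\lambda)$ and $E_{\bar\mu}(\bar\lambda)=\overline{E_\mu(\lambda)}$ give
\begin{equation}\label{e:sym}
Z(i\mu)=e^{i\pi/4}Z(\mu),\qquad Z(\bar\mu)=\overline{Z(\mu)},
\end{equation}
where $i\mu$ and $\bar\mu$ have polar angles $\theta+\pi/2$ and $-\theta$.

The integrand changes sign after one turn around the origin. A keyhole contour therefore shows that the integral in (\ref{e:Z}) is $\pi i$ times the sum of the residues. Residues at $\pm1$ lie in $\mathbb Q(i)$, and those at $\pm i$ lie in $\sqrt2\,\mathbb Q(i)$. Hence all corners have coordinates in $\mathbb Q(\sqrt2)$. For example, $Z(\frac{1+i}2)=1+i(\sqrt2-1)$. By (\ref{e:sym}), the eight faces around $0$ then give the corners of $\Oc$ in anticlockwise order.

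\paragraph{(i) Directions of the sides.}
The side belonging to the edge from a light $M$ to $M+\epsilon$ is perpendicular to $\nu$. By (\ref{e:sym}) it suffices to treat $\epsilon=1$. Put $\mu_\pm=M+\frac{1\pm i}2$ and
\[
E_M=\Bigl(\frac{1-\lambda}{1+\lambda}\Bigr)^m\Bigl(\frac{1+i\lambda}{1-i\lambda}\Bigr)^n,\qquad\text{so that}\qquad
E_{\mu_\pm}=\frac{E_M}{(1+\lambda)(1\mp i\lambda)}.
\]
Integrating along the ray through $M+\frac12$, we get $Z(\mu_+)-Z(\mu_-)=iJ$, where
\begin{equation}\label{e:J}
J=\frac4\pi\int\frac{E_M(\lambda)\,\lambda^{3/2}}{(1+\lambda)(1+\lambda^2)}\,\frac{d\lambda}\lambda .
\end{equation}
The map $\lambda\mapsto1/\bar\lambda$ preserves the ray and the measure $d|\lambda|/|\lambda|$. It sends the integrand to $(-1)^{m+n}$ times its complex conjugate. As $m+n$ is even, $J$ is real, which proves the claim. Thus (\ref{e:match}) does not depend on the choice of $\mu$.

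\paragraph{(ii) Sides of zero length.}
Since $\sqrt2\notin\mathbb Q(i)$, the number $J$ can vanish only if the residue at the real pole does. Substitute $w=(1+\lambda)/(1-\lambda)$ if $m\ge0$, and $w=(1-\lambda)/(1+\lambda)$ if $m<0$. The residue becomes a non-zero multiple of the coefficient of $w^p$ in
\[
\frac{\sqrt{1-w^2}}{1+w^2}\Bigl(\frac{1+iw}{1-iw}\Bigr)^{n'},\qquad
(p,n')=\begin{cases}(m,\ n),&m\ge0,\\(-m-1,\ -n),&m<0.\end{cases}
\]
The first factor is $\sum_k\beta_kw^{2k}$, with $\beta_k=(-1)^k\sum_{j\le k}\binom{1/2}{j}$. Now $\binom{1/2}j$ is an odd integer divided by $2^jj!$. So the exponent of $2$ in $\beta_k$ is that of $1/(2^kk!)$, which decreases strictly with $k$.

The second factor is $\sum_j g_j(iw)^j$, with integers $g_j$, where $g_0=1$ and $g_1=2n'$. Differentiating it shows that $jg_j$ is a multiple of $2n'$. For odd $j$, therefore, $g_j$ contains at least as many factors of $2$ as $g_1$.

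The coefficient in question is $\sum i^jg_j\beta_{(p-j)/2}$, summed over $0\le j\le p$ with $j\equiv p\pmod2$. If $p$ is even, the term $j=0$ has a strictly smaller exponent of $2$ than any other. If $p$ is odd and $n\neq0$, the term $j=1$ does. In both cases the sum is not zero.

There remains $n=0$ with $p$ odd. As $m$ is then even, this means $M=-2k$ with $k\ge1$. Here (\ref{e:sym}) gives $Z(\mu_-)=-\overline{Z(\mu_+)}$, and so $J=0$. The sides of zero length are thus exactly the exceptions listed in Theorem~\ref{t:geom}(b). A patch with $M\ne0$ has one of them if $M$ is on a half-axis, and none otherwise.

\paragraph{(iii) Shapes.}
Let $M\ne0$ be light, and list its faces anticlockwise from the north-east one. By (i), the sides joining successive corners have slopes $-1,0,1,\infty$. Take the intersection of the horizontal and vertical lines as origin. The corners are then
\[
is,\quad s,\quad t,\quad -it
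\]
for some real $s,t$, and the side lengths are $\sqrt2|s|$, $|s-t|$, $\sqrt2|t|$, $|s+t|$. Whatever the signs of $s$ and $t$, the polygon is the union of the clockwise triangles $(0,is,s)$ and $(0,t,-it)$, which lie in adjacent quadrants. It is a dart if no side vanishes, and a right isosceles triangle if exactly one does. For dense $M$ the same figure is turned through $90^\circ$. This proves Theorem~\ref{t:geom}(a), and shows that every patch is traversed clockwise.

\paragraph{(iv) Patches near the source.}
We claim that
\begin{equation}\label{e:asym}
Z(\mu)=\sqrt{2/\pi}\;|\mu|^{-1/2}e^{i\theta/2}+O(|\mu|^{-3/2}).
\end{equation}
By (\ref{e:sym}) we may take $\mu=M+\frac{1+i}2$ in the first quadrant, and integrate along $\lambda=re^{i\pi/4}$. On this ray,
\[
|E_M|^2=\Bigl(\frac{1-\sqrt2r+r^2}{1+\sqrt2r+r^2}\Bigr)^{m+n},\qquad\text{so}\qquad |E_M|\le e^{-c|M|\min(r,1/r)}.
\]
The range $r\ge1$ contributes at most $C\int_1^\infty e^{-c|M|/r}r^{-5/2}dr=O(|M|^{-3/2})$. For $r\le1$ we have $\log E_M=-2\bar M\lambda+O(|M|r^3)$, and hence
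\[
|E_\mu-e^{-2\bar M\lambda}|\le C(r+|M|r^3)e^{-c|M|r}.
\]
This error also contributes $O(|M|^{-3/2})$. Finally, $\frac2\pi\int e^{-2\bar M\lambda}\lambda^{-1/2}d\lambda=(2/\pi\bar M)^{1/2}$, which gives (\ref{e:asym}).

\paragraph{(v) The tiling.}
We use winding numbers, as is done for T-graphs \cite{KS}. Add the oriented boundaries of the patches with $\max(|m|,|n|)\le k$, including the anticlockwise boundary of $\Oc$. Common sides cancel. By (\ref{e:asym}), what remains is a closed curve within $O(k^{-1/2})$ of the origin. For $\zeta\ne0$ not on any side, letting $k\to\infty$ gives
\[
\one_{\Oc}(\zeta)=\sum_{M\ne0}\one_{P_M}(\zeta).
\]
So the patches have disjoint interiors and, being locally finite away from $0$, they cover $\Oc\setminus\{0\}$. No patch contains $0$: it would contain a sector at $0$, and by (\ref{e:asym}) every such sector contains other patches.

The two patches belonging to a side traverse it in opposite directions, and so lie on opposite sides of it. No third patch can then touch that side except at its ends. With (ii), this proves Theorem~\ref{t:geom}(b).

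\paragraph{(vi) The potential.}
Around a face $\mu$, the edges with $\epsilon=\pm1$ contribute $\pm\frac12|\zeta-Z(\mu)|^2$ in total to (\ref{e:match}), and those with $\epsilon=\pm i$ contribute the opposite amount. Since the surface is simply connected, the $Q_M$ are well defined. Their quadratic parts are
\begin{equation}\label{e:quad}
\tfrac14\re(\bar M\zeta^2)\quad(M\text{ light}),\qquad \tfrac14\re(\bar M\zeta^2)+\tfrac14|\zeta|^2\quad(M\text{ dense}).
\end{equation}
By (\ref{e:match}), values and gradients agree across every side, and hence also at every corner. The symmetries follow from (\ref{e:sym}).

On the half-axis $\theta=0$, the side shared by $P_{2k}$ and $P_{2k+1}$ lies on the vertical line
\[
x=\frac2\pi\int_0^\infty\Bigl(\frac{1-\lambda}{1+\lambda}\Bigr)^{2k}\frac{\lambda^{-1/2}\,d\lambda}{(1+\lambda)(1+\lambda^2)}
=\frac1\pi\int_0^\pi\cos^{2k}\!\alpha\,d\alpha=\binom{2k}k4^{-k}.
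\]
Here we averaged over $\lambda\mapsto1/\lambda$ and put $\lambda=\tan^2(\alpha/2)$. The triangles $P_1,P_2,\dots$ are symmetric about the real axis and cover $(0,1]$ in succession. Also $Q_{2k+1}-Q_{2k+2}=y^2/2$ vanishes on that axis. This gives (\ref{e:axis}), and completes the proof of Theorem~\ref{t:geom}.

\medskip
We record three consequences. First, (\ref{e:asym}) implies that, uniformly in $M$,
\begin{equation}\label{e:label}
\bar M=\frac2{\pi\zeta^2}+O(1)\qquad\text{for }\zeta\in P_M .
\end{equation}
Second, (\ref{e:quad}) and (\ref{e:label}) show that $v=\phi+\frac1\pi\log|\zeta|$ has bounded second derivatives. Its gradient is therefore Lipschitz and extends to $0$, where it vanishes because $v$ is even. Thus
\begin{equation}\label{e:v}
\phi=-\tfrac1\pi\log|\zeta|+v,\qquad D^2v=O(1),\quad\nabla v=O(|\zeta|),\quad v=v(0)+O(|\zeta|^2).
\end{equation}
Third, at all points of $\Oc$ close enough to its boundary,
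\begin{equation}\label{e:rim}
\phi(\zeta)\ge\tfrac14\operatorname{dist}(\zeta,\partial\Oc)^2 .
\end{equation}
Indeed, $\phi=\frac12(1-x)^2$ in $P_1$. At the corner $Z(\frac{1+i}2)$, the patches $P_1$, $P_{1+i}$ and $P_i$ must each occupy $45^\circ$. Points of $P_{1+i}$ near this corner have the form $Z(\frac{1+i}2)-\alpha-i\beta$ with $0\le\beta\le\alpha$. There $\phi=\frac14(\alpha^2-\beta^2+2\alpha\beta)\ge\frac14(\alpha^2+\beta^2)$. Symmetry gives the rest.

\section{Comparison with one-dimensional patterns}\label{s:local}

We now return to the lattice. Call an integer-valued function $W$ a \emph{comparison function} if
\[
\one_V\le\sigma+LW\le1\ \text{ everywhere},\qquad\text{or}\qquad \one_H\le\sigma+LW\le1\ \text{ everywhere}.
\]
The function $0$ is one. There are also comparison functions describing a single straight boundary between a checkerboard and a fully occupied region. Let $c$ be an integer, and let $j$ be whichever of $X+Y$ and $X+Y+1$ is even on $H$. Taking second differences, one finds
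\begin{equation}\label{e:table}
\begin{array}{lll}
k&\Phi&\sigma+L\Phi\\ \hline
c\pm X&\frac12k_+(k_++1)&\one_V+\one_H\one_{k\ge0}\\[2pt]
c\pm X\pm Y,\text{ odd on }H\quad&\lfloor k_+^2/4\rfloor&\one_V+\one_H\one_{k>0}\\[2pt]
c\pm Y&\frac12k_+(k_++1)+\lceil j/2\rceil\quad&\one_H+\one_V\one_{k\ge0}.
\end{array}
\end{equation}
The last line uses $\lceil j/2\rceil=j/2+(1-\chi)/4$. To any comparison function we may add a linear function with integer coefficients. For light $M$ we may also add the integer-valued function
\begin{equation}\label{e:Theta}
\Theta_M=m\Bigl(\Bigl\lfloor\frac{j^2}4\Bigr\rfloor-\frac{Y(Y+1)}2\Bigr)+\frac{n-m}2XY=\frac14\re(\bar MR^2)+\frac m8\chi+\text{affine},
\end{equation}
because $L\Theta_M=0$. Similar building blocks appear in \cite{CPS,BR}.

Relaxation takes finitely many topplings. To see this, take $c>N$ of the right parity, and put $W=\lfloor(c-|X|-|Y|)_+^2/4\rfloor$. This is the minimum of four comparison functions, and $LW(0)=-2\lfloor c/2\rfloor$. Hence $\sigma+N\delta_0+LW\le1$. No site can be the first to topple more than $W$ times, since it would be stable at that moment. This is the least action principle \cite{FLP}.

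A \emph{plateau} of a function is a finite non-empty set of sites on which it is constant, the function being smaller at every neighbouring site outside the set.

\begin{lemma}\label{l:max}
If $W$ is a comparison function, then $W-T_N$ has no plateau, and every plateau of $T_N-W$ contains the origin.
\end{lemma}

\begin{proof}
We use the forbidden subconfigurations of \cite{Dhar}. Call a height function \emph{allowed} if every finite non-empty set $S$ has a \emph{witness}: a site of $S$ whose height is at least the number of its in-neighbours in $S$.

Any $z\ge\one_V$ is allowed. If the top row of $S$ contains a site of $V$, that site is a witness, and otherwise every site of the row is one. Likewise any $z\ge\one_H$ is allowed. Toppling an unstable site $R$ preserves the property, because a witness for $S\setminus\{R\}$ before the toppling is a witness for $S$ afterwards, and single sites are their own witnesses. So $z_N$ is allowed.

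Suppose that $z$ is allowed, and that $S$ is a plateau of an integer-valued $f$. At a witness with $q$ in-neighbours in $S$, we have $z-Lf\ge q+(2-q)=2$. For $z=\sigma+N\delta_0+LW$ and $f=W-T_N$, this contradicts $z_N\le1$. For $z=z_N$ and $f=T_N-W$, it contradicts $\sigma+LW\le1$ unless the witness is the origin.
\end{proof}

\begin{lemma}\label{l:half}
Let $k=\pm X$ or $k=\pm X\pm Y$, and suppose that $T_N\le\tau$ on the line $k=k_0$, where $k_0\ge1$ is an integer. Then $T_N=0$ wherever $k\ge k_0+2\sqrt\tau+2$. In the diagonal case, $T_N\le(\sqrt\tau+1-(k-k_0)/2)_+^2$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
Take $\Phi$ from one of the first two lines of (\ref{e:table}), with argument $c-k$ and $2\sqrt\tau\le c-k_0<2\sqrt\tau+2$. Then $T_N\le\Phi$ on the line. If $T_N-\Phi$ were positive somewhere beyond the line, its maximizers there would form a plateau not containing the origin.
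\end{proof}

We shall compare $T_N$ with the patterns for nearby real values $N'\in[N/2,2N]$. Define
\[
U_{N'}(R)=N'\phi(R/\sqrt{N'})+\frac{N'}{4\pi}\,\chi(R)\re R^{-2}.
\]
By (\ref{e:label}), the second term equals $m\chi/8+O(1)$ in $\sqrt{N'}P_M$, in accordance with (\ref{e:Theta}). In the rest of this section, $f=\pm(T_N-U_{N'})$ with either sign, and corners and sides refer to the pattern scaled by $\sqrt{N'}$.

Applying $L$ to $-\frac{N'}\pi\log|R|$ gives $\frac{N'}\pi\chi\re R^{-2}+O(N|R|^{-4})$. Applying it to the second term of $U_{N'}$ gives the opposite, with the same error. With (\ref{e:v}), it follows that
\begin{equation}\label{e:Lf}
|Lf(R)|\le C\qquad\text{for }|R|\ge N^{1/3}.
\end{equation}

\begin{lemma}\label{l:side}
Let $b\ge2$, and suppose that no corner is at distance less than $4b$ from the site $R_1$. Then for every vector $p$ there is a site $R$ with $b-1<|R-R_1|\le b$ and
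\[
f(R)-f(R_1)-p\cdot(R-R_1)\ge-Cb,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $D$ be the closed disc of radius $b$ about $R_1$. It does not contain the origin, where corners accumulate. It also meets at most one side. Otherwise, following a segment from one side to another, we would find two sides of a single dart or triangle that meet $D$. Their lines make an angle of at least $45^\circ$, and so intersect within $b/\sin(\pi/8)<3b$ of $R_1$. Neither side ends so close to $R_1$, so the two sides would cross.

By (\ref{e:match}) and (\ref{e:quad}), we therefore have on $D$
\[
N'\phi(R/\sqrt{N'})=\tfrac14\re(\bar MR^2)+\tfrac12d_+^2+\text{affine}.
\]
Here $M$ is light, and $d$ is the signed distance to a horizontal, vertical or diagonal line meeting $D$. If $D$ meets no side, we can take a vertical tangent of $D$ for this line.

Choose $\Phi$ from (\ref{e:table}) with its boundary within $O(1)$ of the line. Then $\Phi=\frac12d_+^2+\text{affine}+O(b)$ on $D$, and so $U_{N'}=\Theta_M+\Phi+\text{affine}+O(b)$. Rounding the coefficients of a linear function to integers costs another $O(b)$. Thus there is a comparison function $W$ with
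\[
f(R)-p\cdot R=\pm(T_N-W)(R)+\text{constant}+O(b)\qquad\text{on }D.
\]
By Lemma~\ref{l:max}, the maximum of $\pm(T_N-W)$ on $D$ is attained at some site with $|R-R_1|>b-1$.
\end{proof}

The next lemma deals with the corners. It needs no description of the heights near them, because a convex penalty keeps the point of contact away. Contact arguments of this general kind were brought to sandpiles in \cite{PS,PS2}. From now on we fix $\eta\in(0,1/3)$, allow constants to depend on it, and put $r_0=N^{1/3}$.

\begin{lemma}\label{l:corner}
Let $R_0$ be a site with $4r_0\le|R_0|\le4\sqrt N$. Suppose that $f+\kappa|R|^2$ attains its maximum over the disc $|R-R_0|\le|R_0|/4$ at $R_0$. Then $\kappa\le C_1(r_0/|R_0|)^{3-3\eta}$.
\end{lemma}

\begin{proof}
Put $\ell=|R_0|^3/(64N)$, so that $1\le\ell\le|R_0|/4$. We must show that $\kappa\le C\ell^{\eta-1}$. If $\ell\le2$, this follows from $Lf(R_0)\le-2\kappa$ and (\ref{e:Lf}).

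Otherwise let $D_0$ be the disc of radius $\ell$ about $R_0$. Let $\mathcal V$ consist of $R_0$ and the corners in $D_0$. Since $2N'/(\pi R^2)$ varies by $O(1)$ over $D_0$, equation (\ref{e:label}) bounds the size of $\mathcal V$ by an absolute constant. Set
\[
\Psi(R)=A\sum_{w\in\mathcal V}(1+|R-w|^2)^{(1+\eta)/2},
\]
with $A$ a large constant. Every term is convex, and the Hessian of $\Psi$ at $R$ is at least $\eta A(1+\operatorname{dist}(R,\mathcal V))^{\eta-1}$ in every direction.

Let $R_1$ maximize $f(R)+2\kappa R_0\cdot R+\Psi(R)$ over the sites of $D_0$. Suppose that $|R_1-R_0|<\ell/2$, and put $d=\operatorname{dist}(R_1,\mathcal V)$. As $d<\ell/2$, the disc of radius $d$ about $R_1$ lies in $D_0$, and has no corner in its interior.

If $d<8$, then $Lf(R_1)\le-L\Psi(R_1)\le-\eta A/10$. For large $A$ this contradicts (\ref{e:Lf}). If $d\ge8$, take $b=d/4$ and $p=-2\kappa R_0-\nabla\Psi(R_1)$. Maximality of $R_1$ and the Hessian bound give
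\[
f(R)-f(R_1)-p\cdot(R-R_1)\le-cA\,b^{1+\eta}\qquad\text{for }b-1<|R-R_1|\le b .
\]
For large $A$ this contradicts Lemma~\ref{l:side}.

Hence, with $A$ fixed, $|R_1-R_0|\ge\ell/2$. Combining the maximality of $R_1$ with that of $R_0$, we get
\[
\kappa|R_1-R_0|^2\le\Psi(R_1)-\Psi(R_0)\le C\ell^{1+\eta},
\]
which is the required bound.
\end{proof}

\section{Scaling of the toppling function}\label{s:global}

Fix a sign, and write $f_t=\pm(T_N-U_{N\pm t})$ for $0\le t\le N/2$. The derivative of $N'\phi(R/\sqrt{N'})$ with respect to $N'$ is $\phi-\frac12\zeta\cdot\nabla\phi$. By (\ref{e:v}), there is an absolute constant $\omega$ such that
\begin{equation}\label{e:dt}
\Bigl|\partial_tf_t(R)+\frac1\pi\log\frac{\sqrt N}{|R|}\Bigr|\le\omega\qquad\text{for }1\le|R|\le8\sqrt N .
\end{equation}

Within distance $r_0$ of the source the patches are smaller than the lattice spacing, and there we use the Green function instead. The potential kernel $\mathfrak a$ of simple random walk on $\mathbb Z^2$ is harmonic except at $0$, where its mean over the four neighbours exceeds its value by $1$. It satisfies $\mathfrak a(R)=\frac2\pi\log|R|+\text{constant}+O(|R|^{-2})$ \cite[Theorem 4.4.4]{LL}.

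The sublattice containing the origin is a square lattice with steps $\pm1\pm i$. On it we set $G=-\mathfrak a/2$. At each remaining site we let $G$ be the mean of its values at the two in-neighbours. Then $LG=-\delta_0$, and $G=-\frac1\pi\log|R|+\text{constant}+O(|R|^{-2})$.

Since $|L(T_N-NG)|\le1$ everywhere, $L$ applied to $\pm(T_N-NG)+|R|^2$ is positive. The maximum of this function over a disc is therefore attained at the rim. Also, (\ref{e:v}) shows that $U_N-NG$ is constant up to $O(|R|^2+N|R|^{-2})$. Consequently, for $b\ge2$ and $0<|R|\le b$, there is a site $R'$ with
\begin{equation}\label{e:core}
b-1<|R'|\le b,\qquad f_0(R)\le f_0(R')+C\bigl(b^2+N|R|^{-2}\bigr).
\end{equation}

To combine (\ref{e:core}) with Lemma~\ref{l:corner}, we let the number of grains in the reference pattern vary slowly with the distance from the source. Choose $K\ge4$ with $\log(K/2)\ge\pi(\omega+1)$, and put $\rho_0=2Kr_0$. For a large constant $B$ and $\rho\ge\rho_0$, define
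\[
\kappa(\rho)=B(r_0/\rho)^{3-3\eta},\qquad t(\rho)=Br_0^2+3K^2\int_{\rho_0}^\rho s\,\kappa(s)\,ds .
\]
As $\eta<1/3$, we have $t(\rho)=O(N^{2/3})$ uniformly in $\rho$. Consider
\[
F(R,\rho)=f_{t(\rho)}(R)+\kappa(\rho)|R|^2-\frac1\pi\int_\rho^\infty t'(s)\log\frac{\sqrt N}s\,ds
\]
on the domain $\rho\ge\rho_0$, $r_0\le|R|\le\min(K\rho,8\sqrt N)$. On this domain $-t'(\rho)<\kappa'(\rho)|R|^2<0$, and (\ref{e:dt}) gives
\[
\partial_\rho F=t'(\rho)\Bigl[\frac1\pi\log\frac{|R|}\rho+\vartheta\Bigr]+\kappa'(\rho)|R|^2,\qquad|\vartheta|\le\omega .
\]
So $\partial_\rho F<0$ when $|R|\le2\rho/K$, and $\partial_\rho F>0$ when $|R|\ge K\rho/2$. It follows that $F$ attains its maximum, at a point $(R_*,\rho_*)$ satisfying
\[
2|R_*|/K<\rho_*\le\max(\rho_0,\ K|R_*|/2).
\]
We show that $|R_*|>4\sqrt N$ if $B$ is large enough, by excluding two cases.

\begin{enumerate}
\item[(i)] Suppose that $|R_*|\le4r_0$, so that $\rho_*=\rho_0$. Apply (\ref{e:core}) at $R_*$ with $b=K\rho_0$. The resulting site has $|R'|/|R_*|\ge K^2/4$. By (\ref{e:dt}),
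\[
F(R',\rho_0)-F(R_*,\rho_0)\ge-Cr_0^2+Br_0^2\Bigl[\frac1\pi\log\frac{K^2}4-2\omega\Bigr]\ge(2B-C)r_0^2,
\]
with $C$ independent of $B$. This is positive for large $B$, contradicting maximality.

\item[(ii)] Suppose that $4r_0<|R_*|\le4\sqrt N$, so that $\rho_*\le K|R_*|/2$. At $\rho=\rho_*$, the disc $|R-R_*|\le|R_*|/4$ lies in the domain. But $\kappa(\rho_*)\ge BK^{-3}(r_0/|R_*|)^{3-3\eta}$, which contradicts Lemma~\ref{l:corner} if $B>C_1K^3$.
\end{enumerate}

Fix such a $B$, and put
\[
\mathcal E=N^{(1+\eta)/2},\qquad \tau'=\max_{|R|>4\sqrt N}T_N(R),\qquad\tau=\max_{|R|\ge\sqrt{2N}}T_N(R).
\]
When $\rho$ is at least a fixed multiple of $\sqrt N$, the last two terms of $F$ are $O(\mathcal E)$. The octagon has circumradius less than $1.1$, so $U_{N\pm t}(R)=O(1)$ for $|R|\ge\sqrt{2N}$. Evaluating $F$ at $(R_*,\rho_*)$, we obtain for either sign
\begin{equation}\label{e:Fmax}
\max F\le\tau'+C\mathcal E .
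\end{equation}

Next we show that $\tau'=0$. Taking the upper sign and $\rho=|R|$ in (\ref{e:Fmax}) gives $\tau\le\tau'+C\mathcal E$. On the other hand, Lemma~\ref{l:half} on the four lines $\pm X\pm Y=\lceil2\sqrt N\rceil$ gives
\[
\tau'\le(\sqrt\tau-\sqrt N/2)_+^2\le(\tau-N/4)_+ .
\]
Since $\mathcal E=o(N)$, these two inequalities force $\tau'=0$. Thus $F\le C\mathcal E$ throughout its domain.

For $r_0\le|R|\le8\sqrt N$, take $\rho=\max(\rho_0,|R|)$. Using $t=O(N^{2/3})$ both in (\ref{e:dt}) and in the integral in $F$, we find
\[
f_0(R)\le CN^{2/3}\log(2+\sqrt N/|R|).
\]
For $0<|R|<r_0$, we add (\ref{e:core}) with $b=2r_0$. For $|R|>8\sqrt N$, both $T_N$ and $\phi$ vanish. The second term of $U_N$ is $O(N|R|^{-2})$. Taking both signs and $\eta=1/4$ proves Theorem~\ref{t:main}(a).

The bound $F\le C\mathcal E$ says more in the outer region. For $\sqrt N/2\le|R|\le8\sqrt N$ and $N_\pm=N\pm t(|R|)$, it gives
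\begin{equation}\label{e:sand}
N_-\phi(R/\sqrt{N_-})-C\mathcal E\le T_N(R)\le N_+\phi(R/\sqrt{N_+})+C\mathcal E .
\end{equation}
Here $\sqrt{N_\pm}=\sqrt N+O(N^{1/6})$.

\section{Densities and the shape of the toppled cluster}\label{s:shape}

Let $\mathcal A\subset P_M$ be a fixed polygon. Choose a smooth function $0\le\psi\le1$, supported in $\sqrt N\mathcal A$ at distance at least $2$ from its boundary. We take $\psi=1$ at the points of $\sqrt N\mathcal A$ further than $N^{1/3}$ from the boundary, with second derivatives $O(N^{-2/3})$. The remaining strip contains $O(N^{5/6})$ sites.

By (\ref{e:main}), $g=T_N-N\phi(R/\sqrt N)$ is $O(N^{2/3})$ on $\sqrt N\mathcal A$. By (\ref{e:quad}), on the support of $\psi$,
\[
z_N=\tfrac12+\tfrac12\one_{M\text{ dense}}+\tfrac12(m-1)\chi+Lg .
\]
Multiply by $\psi$ and sum. Pairing neighbouring sites shows that $\sum\psi\chi=O(N^{5/6})$. Also $\sum\psi Lg=\sum gL^*\psi$, where $L^*$ is $L$ with $H$ and $V$ exchanged. The function $L^*\psi$ is $O(N^{-2/3})$ and vanishes away from the strip, so this sum is $O(N^{5/6})$ as well. This proves Theorem~\ref{t:main}(b).

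We turn to the toppled cluster. By (\ref{e:sand}) and $\tau'=0$, we have $T_N\le C\mathcal E$ outside $(\sqrt N+CN^{1/6})\Oc$. Apply Lemma~\ref{l:half} on two vertical and four diagonal lines just outside this octagon. It shows that no site outside $(\sqrt N+C\sqrt{\mathcal E})\Hx$ topples.

For the inner bound, put $a=\lfloor\sqrt N-C_2\sqrt{\mathcal E}\rfloor$ with $C_2$ large. By (\ref{e:rim}) and (\ref{e:sand}), $T_N\ge\sqrt N$ on the band $(a+3)\Oc\setminus(a-1)\Oc$. The untoppled sites of $a\Oc$, if there were any, would form a plateau of $0-T_N$. By Lemma~\ref{l:max}, all sites of $a\Oc$ therefore topple.

It remains to fill the two triangles, and by reflection we need only consider the upper one. Put $k=a+\lfloor(\sqrt2-1)a\rfloor-|X|-Y$. We claim that, for every integer $j\ge1$,
\begin{equation}\label{e:tri}
T_N\ge j\qquad\text{wherever }Y\ge a\text{ and }k\ge2j-2 .
\end{equation}
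On the row $Y=a$ this follows from the bound on the band. We use induction on $j$, and for each $j$ induction on $Y$.

Consider a site of $V$ with $Y>a$ and $k\ge2j-3$. It starts with one grain, and receives at least $j$ from below and $j-1$ from above. It therefore topples at least $j$ times. A site of $H$ in the same row with $k\ge2j-2$ has two such sites as in-neighbours, and so it also topples at least $j$ times. This proves (\ref{e:tri}).

The case $j=1$ shows that all sites of $(a-1)\Hx$ topple. Since $\sqrt{\mathcal E}=N^{(1+\eta)/4}$, this proves Theorem~\ref{t:main}(c).

\section{The Manhattan lattice}\label{s:man}

On the Manhattan lattice, each row and column is directed uniformly, with the directions alternating. In \cite{DSC} its checkerboard background was seen to give the same octagon, with the outer triangles turned through $45^\circ$. This was left unexplained. It follows from an exact correspondence.

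Place a new site at the midpoint of each arrow $e$ of the F-lattice, and draw an arrow from $e$ to $e'$ when the head of $e$ is the tail of $e'$. The result is the Manhattan lattice, turned through $45^\circ$ and with spacing $1/\sqrt2$. This covering relation goes back to Kasteleyn \cite{Kast}, and the sandpile groups of such line graphs are studied in \cite{Levine}.

Give each $e$ the height $\sigma(\operatorname{tail}e)$. This is a checkerboard on the Manhattan lattice. Add $2N$ grains at a site $e_0$ whose head is the origin, and topple it $N$ times. Every $e$ now has height $z(\operatorname{tail}e)$, where $z=\sigma+N\delta_0$. Toppling both arrows that leave $R$ preserves this form, and changes $z$ exactly as a toppling at $R$ does. By the abelian property,
\[
T^{\rm Man}_{2N}(e)=T_N(\operatorname{tail}e)+N\one_{e=e_0},\qquad z^{\rm Man}_{2N}(e)=z_N(\operatorname{tail}e).
\]
Thus Theorem~\ref{t:main} carries over to even numbers of added grains. The octagon has inradius $\sqrt{2N}$ in Manhattan units, and the hexagon is turned through $45^\circ$. For an odd number of grains, the toppling function lies between those for the two adjacent even numbers, so parts (a) and (c) hold in that case too.

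\section{Concluding remarks}\label{s:end}

We have derived the adjacency graph, the shapes and positions of the patches, their densities and the scaled toppling function from the toppling rules. Proportionate growth of the octagonal pattern, including the part too small to resolve in pictures, is thereby proved.

Some finer questions are not settled here. We have not shown that the exponent $2/3$ in (\ref{e:main}) is optimal. It cannot be lowered below $1/2$: by (\ref{e:tri}), $T_N$ is at least a constant times $\sqrt N$ in the middle of the outer triangles, where $\phi=0$. In the light patches we have determined the density, but have not proved that the heights form a checkerboard apart from a few defect lines. We have also said nothing about noisy backgrounds, or about the fast-growing patterns of \cite{DS}.

The comparison argument uses only exact lattice solutions for a single straight boundary, together with a bound on the local number of corners. It may therefore apply to the patterns with sinks or several sources studied in \cite{SD}, once the corresponding tilings have been constructed.

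\end{document}
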